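# Mean–Median Exponential Families and their Tweedie Asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a steep natural exponential family on the line in which every mean is a median must be normal. This settles the mean–median problem of Letac, Mattner and Piccioni. No density, symmetry or infinite divisibility is assumed, and an example shows that steepness cannot be omitted. We regard tilting followed by rescaling as a flow, as in Tweedie and Poisson-Tweedie asymptotics, and find a signed relative entropy that increases along this flow. The same argument gives a convergence theorem: if mean and median agree near one steep end of the parameter domain, then the variance function has a finite positive limit there. We deduce that, among steep families, only normal ones have a median unbiased maximum likelihood estimator, or identical equal-tail and likelihood-ratio p-values. We also treat posterior means and medians in normal and Poisson mixtures, and the multivariate case.

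## 1 Introduction

The mean and the median are the two standard measures of location, and they coincide for a great many distributions. Exponential tilting usually separates them, but it does not do so for the normal distribution. The *mean–median problem* asks whether any other natural exponential family has this property. In statistical terms, it asks when the maximum likelihood estimator is median unbiased.

The closest earlier result is due to Letac, Mattner and Piccioni (2018). They proved that if a family is defined for all real $\theta$, and the canonical parameter $\theta$ is always a median, then the family is normal with unit variance. They also singled out the mean–median problem as a delicate one. Piccioni, Kołodziejek and Letac (2020) treated other prescribed quantile functions, and Barnes, Dytso, Liu and Poor (2024) showed that a linear posterior median in normal noise forces a normal prior. Recently, Bar-Lev and Hoessly (2026) met the mean–median problem when comparing two-sided p-values, and left their own characterization problem open for unrestricted families.

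The problem presents two difficulties. If the median is a prescribed function of $\theta$, the condition is linear in the generating measure and leads to a convolution equation. Here the median is the unknown mean, and the condition is nonlinear. Furthermore, the condition concerns a single sample size, so there is no large parameter in which to expand.

Our use of scaling limits parallels the Poisson-Tweedie asymptotics of Jørgensen and Kokonendji (2016), which extend the Tweedie asymptotics of Jørgensen, Martínez and Tsao (1994). Their idea is to combine tilting with dilation, to identify the fixed points of the combined operation, and to recover these as limits at the ends of the mean domain. For a Poisson mixture, the two operations amount to tilting and scaling the mixing distribution. In those papers, convergence follows from an assumed power behaviour of the dispersion or variance function. Here we must derive such behaviour. We do so by finding a quantity that increases under rescaled tilting and tends to zero at a steep end. With two steep ends it vanishes identically, and the family sits at the fixed point.

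In Section 2 we obtain uniform bounds for the rescaled family. In Section 3 we introduce the signed entropy and estimate its derivative. Section 4 contains the convergence theorem, the characterization of the normal family, the non-steep example and the statistical consequences. The multivariate case is treated in Section 5. Appendix A collects standard facts about exponential families, and Appendix B proves an inequality for the Rayleigh distribution.

## 2 Tilting and rescaling

We first show that the mean–median property forces a density to exist and makes the rescaled family tight.

### 2.1 Balanced families

Let $\nu$ be a positive measure on $\mathbb R$, not concentrated at one point, with cumulant generating function (CGF)
$$\kappa(\theta)=\log\int e^{\theta x}\,\nu(dx).$$
We assume that the interior $\Theta=(\theta_-,\theta_+)$ of its effective domain is non-empty. The natural exponential family generated by $\nu$ consists of the distributions
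$$P_\theta(dx)=e^{\theta x-\kappa(\theta)}\nu(dx),\qquad\theta\in\Theta .$$
Its mean is $m(\theta)=\dot\kappa(\theta)$, and its variance function is given by $V(m(\theta))=\ddot\kappa(\theta)$. The family is *steep at* $\theta_+$ if $\theta_+=\infty$ or $m(\theta)\to\infty$ as $\theta\uparrow\theta_+$, and similarly at $\theta_-$. It is *steep* if it is steep at both ends. This holds whenever the effective domain is open, in particular when $\Theta=\mathbb R$.

We call the family *balanced* on an interval $I\subseteq\Theta$ if $m(\theta)$ is a median of $P_\theta$ for all $\theta\in I$, that is,
$$P_\theta(X<m(\theta))\le\tfrac12\le P_\theta(X\le m(\theta)).$$

We rescale by the mean absolute deviation, and write
$$\sigma=\mathrm E_\theta|X-m|,\qquad Y=\frac{X-m}{\sigma},\qquad v=\frac2\pi\mathrm E_\theta Y^2,\qquad \eta=\mathrm E_\theta(Y|Y|).$$
These depend on $\theta$, and $\ddot\kappa=\frac\pi2v\sigma^2\ge\sigma^2$. For a normal family we have $v=1$ and $\eta=0$, and $Y$ has density
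$$\varphi(y)=\pi^{-1}e^{-y^2/\pi}.$$
The Kullback–Leibler divergence of $P_t$ from $P_\theta$ is
$$D(t,\theta)=\kappa(\theta)-\kappa(t)-(\theta-t)m(t)=\int_\theta^t(u-\theta)\ddot\kappa(u)\,du,\tag{2.1}$$
and its symmetrized form is
$$\Delta(t,\theta)=D(t,\theta)+D(\theta,t)=(t-\theta)\bigl(m(t)-m(\theta)\bigr).$$

**Proposition 2.1.** *Let the family be balanced on an open interval $I$. Then, on $I$,*
$$P_\theta(X<m)=P_\theta(X>m)=\tfrac12,\qquad \dot\sigma=\sigma^2\eta.\tag{2.2}$$
*Every $P_\theta$ has a continuous positive density on $m(I)$, given by*
$$f_\theta(m(t))=\frac{\sigma(t)}{2\ddot\kappa(t)}\,e^{-D(t,\theta)}\quad\text{for }t\in I.\tag{2.3}$$

*Proof.* Since $\nu$ has at most countably many atoms, $P_t(X\le m(t))=\frac12$ for a dense set of $t\in I$. Letting such $t$ tend to $\theta$ from above and from below gives $P_\theta(X\le m)=P_\theta(X<m)=\frac12$. Differentiation under the integral then gives
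$$\dot\sigma=\mathrm E_\theta[(X-m)|X-m|]-\ddot\kappa\,\mathrm E_\theta\operatorname{sgn}(X-m)=\sigma^2\eta.$$

Fix $t\in I$ and put $x=m(t)$. The derivative of $u\mapsto P_u(X\le x)$ at $u=t$ is $\mathrm E_t(X-x;\,X\le x)=-\sigma(t)/2$. Hence
$$P_u(X\le m(u))-P_u(X\le x)=\tfrac12\sigma(t)(u-t)+o(u-t).$$
As $u\to t$, the ratio $dP_u/dP_\theta$ tends to $e^{D(t,\theta)}$ uniformly between $x$ and $m(u)$. Dividing by $m(u)-x$ shows that the distribution function of $P_\theta$ has the derivative (2.3) at $x$. This derivative is continuous on $m(I)$. ∎

### 2.2 Moment bounds

**Lemma 2.2.** *Let the family be balanced on an open interval containing $\theta$ and $t$, where $\Delta(t,\theta)=\frac14$. Then*
$$\sigma(\theta)|t-\theta|\ge\tfrac18\qquad\text{and}\qquad\mathrm E_\theta e^{\pm Y/8}\le e^{1/4},$$
*where the sign is that of $t-\theta$.*

*Proof.* By reflection we may take $t>\theta$. One of $D(t,\theta)$ and $D(\theta,t)$ is at most $\frac18$. Pinsker's inequality therefore gives $P_\theta(X>m(t))\ge\frac12-\frac14$, so that
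$$\tfrac12\sigma(\theta)=\mathrm E_\theta(X-m(\theta))_+\ge\tfrac14\bigl(m(t)-m(\theta)\bigr)=\frac1{16(t-\theta)}.$$
This is the first claim. For $0\le b\le t-\theta$ we have
$$\log\mathrm E_\theta e^{b(X-m)}=D(\theta,\theta+b)\le D(\theta,t)\le\tfrac14,$$
and we may take $b=1/(8\sigma(\theta))$. ∎

Until the end of Section 3 we treat two cases together.

* In the *two-sided case*, the family is steep and is balanced on $\Theta$. We put $I_0=I_1=I_2=\Theta$.
* In the *one-sided case*, the family is steep at $\theta_+$ and is balanced on $(\theta_0,\theta_+)$ for some $\theta_0\in\Theta$. We define $\theta_0<\theta_1<\theta_2$ by $\Delta(\theta_{j+1},\theta_j)=\frac14$, and put $I_j=(\theta_j,\theta_+)$.

Since $\Delta(t,\theta)\to\infty$ as $t$ approaches a steep end, these definitions make sense. Moreover, each $\theta\in I_{j+1}$ has points $t\in I_j$ on both sides with $\Delta(t,\theta)=\frac14$. From now on, $c$ and $C$ denote positive constants that do not depend on $\theta$ and may change from line to line.

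By Lemma 2.2, every moment of $Y$ is bounded on $I_1$. Together with (2.2), this gives
$$\sigma^2\le\ddot\kappa\le C\sigma^2,\qquad|\kappa^{(3)}|\le C\sigma^3,\qquad\Bigl|\frac{d}{d\theta}\frac1\sigma\Bigr|\le C,\qquad|\dot\sigma|\le\dot m\quad\text{on }I_1.\tag{2.4}$$
The lemma and (2.4) also provide $c_0\in(0,\frac18]$ such that
$$\theta\in I_2,\ \ |t-\theta|\le\frac{c_0}{\sigma(\theta)}\quad\Longrightarrow\quad t\in I_1,\ \ \frac12\le\frac{\sigma(t)}{\sigma(\theta)}\le2.\tag{2.5}$$

We measure the amount of tilting on $I_2$ by the variable $s$ with $ds=\sigma\,d\theta$, taking $s=0$ at $\theta_2$ in the one-sided case. By (2.5), the integral of $\sigma$ diverges at the steep ends under consideration. Hence $s$ ranges over $\mathbb R$ in the two-sided case, and over $(0,\infty)$ in the one-sided case. We put $A=m(I_1)$ and
$$\varepsilon=\begin{cases}0&\text{in the two-sided case,}\\ e^{-c_0s/8}&\text{in the one-sided case.}\end{cases}$$

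**Lemma 2.3.** *For $\theta\in I_2$ we have $\mathrm E_\theta(1+Y^2;\,X\notin A)\le C\varepsilon$.*

*Proof.* By steepness, $\sup A$ is the supremum of the support of $\nu$. An atom at that point would have probability tending to one as $\theta\to\infty$, contradicting (2.2). So there is no mass on $[\sup A,\infty)$. The same argument at the lower end completes the two-sided case.

In the one-sided case, (2.4) and (2.5) give, for $u\in I_2$,
$$m(u)-m(\theta_1)\ge m(u)-m\bigl(u-c_0/\sigma(u)\bigr)\ge c_0\sigma(u)/4.$$
Thus $D(\theta_1,\theta)=\int_{\theta_1}^\theta(m(u)-m(\theta_1))\,du\ge c_0s/4$. The Chernoff bound (A.1) gives $P_\theta(X\notin A)\le\varepsilon^2$, and the Cauchy–Schwarz inequality finishes the proof. ∎

### 2.3 Density bounds

For $\theta\in I_2$, let $q(y)=\sigma f_\theta(m+\sigma y)$ if $m+\sigma y\in A$, and let $q(y)=0$ otherwise. Where $q>0$, put $L=\log(q/\varphi)$. By (2.3),
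$$L(0)=-\log v.\tag{2.6}$$

**Lemma 2.4.** *For $\theta\in I_2$ we have*
$$\mathrm E_\theta\bigl(L(Y)^2;\,X\in A\bigr)\le C\tag{2.7}$$
*and*
$$|L(y)|\le C(|v-1|+|y|)\quad\text{for }|y|\le c_0/4.\tag{2.8}$$

*Proof.* For $t\in I_1$ and $y=(m(t)-m(\theta))/\sigma(\theta)$, equation (2.3) reads
$$\log q(y)=-D(t,\theta)+\log\frac{\sigma(\theta)}{\sigma(t)}+\log\frac{\sigma(t)^2}{2\ddot\kappa(t)}.\tag{2.9}$$
By (2.4) the last term is bounded. With $r=\sigma(\theta)|t-\theta|$, the same bounds give
$$\frac1{1+|y|}\le\frac{\sigma(\theta)}{\sigma(t)}\le1+Cr.$$
Using the upper bound at all points between $\theta$ and $t$, we obtain from (2.1)
$$D(t,\theta)\ge\int_0^r\frac{u\,du}{(1+Cu)^2}\ge\frac{\log(1+Cr)-1}{C^2}.$$
It follows that $|L(y)|\le C(1+y^2+D(t,\theta))$. The function $D(\cdot,\theta)$ is monotone on each side of $\theta$, so (A.1) gives
$$P_\theta\bigl(X\in A,\ D(m^{-1}(X),\theta)\ge b\bigr)\le2e^{-b}.$$
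This proves (2.7).

For $t$ as in (2.5) we have $dy/dt\ge\sigma(\theta)/4$, so the corresponding values of $y$ cover $[-c_0/4,c_0/4]$. By (2.4), the derivative of (2.9) with respect to $t$ is $O(\sigma(\theta))$ for these $t$. Hence $L$ is Lipschitz on that interval, uniformly in $\theta$. Now (2.8) follows from (2.6) and $v\ge2/\pi$. ∎

## 3 Signed entropy

We now compare the two halves of $q$ with those of $\varphi$. Relative entropy is a classical tool for proving convergence to normality (Barron, 1986). We use the *difference* between the relative entropies of the two halves, which resembles the entropy flux of steady kinetic theory.

### 3.1 The entropy identity

Let $h=q\log(q/\varphi)-q+\varphi$, which is non-negative, and define
$$\Phi=\int\operatorname{sgn}(y)\,q\log\frac q\varphi\,dy,\qquad H=\int|y|\,h\,dy.$$
Since $\mathrm E_\theta\operatorname{sgn}Y=0$ and $\mathrm E_\theta|Y|=1$, Lemma 2.3 gives
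$$\Phi=\int\operatorname{sgn}(y)\,h\,dy+O(\varepsilon),\qquad H=\mathrm E_\theta\bigl(|Y|L(Y);\,X\in A\bigr)+O(\varepsilon).\tag{3.1}$$
By (2.7), both $\Phi$ and $H$ are bounded on $I_2$. We write
$$\ell(x)=x-1-\log x\quad\text{for }x>0.$$

**Proposition 3.1.** *The function $\Phi$ is continuously differentiable, and*
$$\frac{d\Phi}{ds}=H-\ell(v)-\frac2\pi\eta^2+O(\varepsilon).\tag{3.2}$$

*Proof.* In the original variable,
$$\Phi=\int_A\operatorname{sgn}(x-m)\,\Lambda_\theta(x)f_\theta(x)\,dx,\qquad\Lambda_\theta(x)=\log f_\theta(x)+\log(\pi\sigma)+\frac{y^2}\pi,$$
where $y=(x-m)/\sigma$. For fixed $x$, (2.2) gives $\partial_\theta y=-\sigma(\frac\pi2v+\eta y)$. Therefore
$$\partial_\theta f_\theta=\sigma yf_\theta,\qquad\partial_\theta\Lambda_\theta=\sigma\Bigl[\eta+(1-v)y-\frac2\pi\eta y^2\Bigr].$$

For $\theta$ in a compact interval $[a,b]\subset I_2$, the density $f_\theta$ is bounded by a multiple of $f_a+f_b$. Also, $\Lambda_\theta$ differs from each of $\Lambda_a$ and $\Lambda_b$ by $O(1+x^2)$. By (2.7), the product $\Lambda_\theta f_\theta$ and its $\theta$-derivative thus have an integrable majorant. We may apply Leibniz's rule on each side of the moving point $x=m(\theta)$.

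By (2.3) and (2.6), the moving point contributes $-2\ddot\kappa f_\theta(m)\Lambda_\theta(m)=\sigma\log v$. Consequently,
$$\frac{d\Phi}{ds}=\log v+\mathrm E_\theta\Bigl(|Y|L(Y)+\eta\operatorname{sgn}Y+(1-v)|Y|-\frac2\pi\eta Y|Y|;\ X\in A\Bigr).$$
By (3.1) and Lemma 2.3, this equals $\log v+H+1-v-\frac2\pi\eta^2+O(\varepsilon)$. ∎

### 3.2 Entropy production

The two negative terms in (3.2) come from recentring and rescaling, and we must show that $H$ dominates them. Let $R$ have the Rayleigh distribution with mean one, whose density is $\frac\pi2re^{-\pi r^2/4}$ for $r>0$. It enters because $2y\varphi(y)$, $y>0$, is the density of $\pi R/2$. For $t\in\mathbb R$ and $x>0$, define
$$K(t)=\log\mathrm Ee^{tR},\qquad J(x)=\sup_t\,[tx-K(t)],\qquad G(x)=J(x)-\frac\pi4\ell(x^2).$$

**Theorem 3.2.** *The function $G$ is smooth, with $G(1)=\dot G(1)=0$, $\ddot G(1)>0$ and $G(x)>0$ for $x\ne1$. For all $x,y\ge2/\pi$,*
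$$2\ell\Bigl(\frac{x+y}2\Bigr)+\frac\pi4(x-y)^2\le J(x)+J(y)-\frac{G(x)+G(y)}{10}.\tag{3.3}$$

The proof, given in Appendix B, uses the variance function of the family generated by $R$.

**Proposition 3.3.** *Put $U=H+\varepsilon$. On $I_2$ we have*
$$\frac{d\Phi}{ds}\ge cH-C\varepsilon,\tag{3.4}$$
$$\eta^2+(v-1)^2\le CU,\tag{3.5}$$
$$|\Phi|\le CU^{3/4}.\tag{3.6}$$

*Proof.* Let $r_\pm=\frac4\pi\mathrm E_\theta(Y^2;\,\pm Y>0)$, so that
$$v=\frac{r_++r_-}2,\qquad\eta=\frac\pi4(r_+-r_-).$$
We have $P_\theta(\pm Y>0)=\frac12$ and $\mathrm E_\theta(|Y|;\,\pm Y>0)=\frac12$. The Cauchy–Schwarz inequality gives $r_\pm\ge2/\pi$, and (2.4) gives $r_\pm\le C$.

For any function $\psi$, Young's inequality gives $h\ge\psi q-(e^\psi-1)\varphi$. On $y>0$ take $\psi(y)=2ty/\pi-K(t)$, where $t=\dot J(r_+)$ is bounded. Then $\int_0^\infty y(e^\psi-1)\varphi\,dy=0$, so Lemma 2.3 yields
$$\int_0^\infty yh\,dy\ge\int_0^\infty y\psi q\,dy=\tfrac12J(r_+)+O(\varepsilon).$$
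Adding the corresponding inequality for $y<0$, we obtain
$$T:=\tfrac12\bigl[J(r_+)+J(r_-)\bigr]\le H+C\varepsilon.\tag{3.7}$$

On the compact range of $r_\pm$, each of $J(r)$ and $G(r)$ lies between two positive multiples of $(r-1)^2$. Hence (3.7) implies (3.5), and (3.3) implies
$$\ell(v)+\frac2\pi\eta^2\le(1-c)T$$
for some $c\in(0,1)$. Combined with (3.2) and (3.7), this proves (3.4).

For $|y|\le c_0/4$, the function $L$ is bounded. By (2.8) and (3.5) we then have
$$h=\varphi\,(Le^L-e^L+1)\le CL^2\le C(U+y^2).$$
Splitting the first integral in (3.1) at $|y|=\delta$, where $0<\delta\le c_0/4$, gives
$$|\Phi|\le C(U+\delta^3)+H/\delta.$$
Since $U$ is bounded, we may take $\delta$ to be a small fixed multiple of $U^{1/4}$, which proves (3.6). If $U=0$, we let $\delta\downarrow0$ instead. ∎

## 4 Tweedie asymptotics and the mean–median theorem

### 4.1 Convergence at a steep end

We first show that balance near a steep end forces power asymptotics for the variance function, with Tweedie index $p=0$.

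**Theorem 4.1.** *Let a natural exponential family be steep at $\theta_+$ and balanced on $(\theta_0,\theta_+)$ for some $\theta_0\in\Theta$. Then $\theta_+=\infty$, the mean domain is unbounded above, and*
$$V(\mu)\to\gamma\quad\text{as }\mu\to\infty$$
*for some $\gamma\in(0,\infty)$. In particular, the law of $X-m(\theta)$ under $P_\theta$ converges to $N(0,\gamma)$ as $\theta\to\infty$. The reflected statement holds at $\theta_-$.*

*Proof.* We are in the one-sided case. Put $\Psi=\Phi-C_0\varepsilon$, and recall that $d\varepsilon/ds=-c_0\varepsilon/8$. For a large enough constant $C_0$, Proposition 3.3 gives
$$\frac{d\Psi}{ds}\ge cU>0,\qquad|\Psi|\le CU^{3/4}.$$
Since $\Psi$ is bounded, $U$ is integrable on $(0,\infty)$. Thus $U$, and with it $\Psi$, tends to zero along some sequence $s_n\to\infty$. As $\Psi$ is strictly increasing, it is negative.

We now use the device of Łojasiewicz (1963). We have
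$$-\frac d{ds}(-\Psi)^{1/3}=\frac{d\Psi/ds}{3(-\Psi)^{2/3}}\ge cU^{1/2},$$
so $U^{1/2}$ is integrable. By (3.5), so are $|\eta|$ and $|v-1|$.

Since $d\log\sigma/ds=\eta$, the scale $\sigma$ has a limit $\sigma_\infty\in(0,\infty)$. The derivative $dv/ds=\frac2\pi\mathrm E_\theta Y^3-2v\eta$ is bounded, so the integrability of $|v-1|$ implies $v\to1$. Therefore $\ddot\kappa\to\gamma=\pi\sigma_\infty^2/2$. Because $s\to\infty$ while $\sigma$ stays bounded, we have $\theta_+=\infty$, and hence $m\to\infty$. Finally, the CGF of $X-m(\theta)$ converges pointwise to $t\mapsto\gamma t^2/2$. ∎

### 4.2 Characterization of the normal family

**Theorem 4.2 (Mean–Median Theorem).** *A steep natural exponential family on $\mathbb R$ is balanced on $\Theta$ if and only if it is $\{N(\mu,\gamma):\mu\in\mathbb R\}$ for some $\gamma>0$.*

*Proof.* Normal families are balanced by symmetry. Conversely, in the two-sided case $\varepsilon=0$, and Proposition 3.3 gives
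$$\frac{d\Phi}{ds}\ge cH\ge0,\qquad|\Phi|\le CH^{3/4}\qquad\text{for all }s\in\mathbb R.$$
Since $\Phi$ is bounded, $H$ is integrable on $\mathbb R$. Hence $H$ and $\Phi$ tend to zero along a sequence going to $-\infty$, and along another going to $+\infty$. Being non-decreasing, $\Phi$ vanishes identically, and therefore so does $H$. Thus $q=\varphi$ almost everywhere. Each $P_\theta$ is then normal, and tilting a normal distribution preserves its variance. ∎

### 4.3 Non-steep families

Without steepness, the tails of $\nu$ may lie outside the mean domain, and we are free to choose them.

**Proposition 4.3.** *There is an absolutely continuous family that is balanced on all of $\Theta$ and is not normal.*

*Proof.* For $0<a\le1$, let $\nu_0(dx)=e^{-a|x|}x^{-4}1_{\{|x|>1\}}\,dx$. Let $\mathcal M$ be the set of symmetric positive measures on $[-1,1]$ of mass at most one. It is convex, and it is compact and metrizable in the weak topology.

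For $\rho\in\mathcal M$, the measure $\nu=\nu_0+\rho$ has $\Theta=(-a,a)$. On this interval,
$$\int x^2e^{\theta x}\,d\nu\le2+e,\qquad\int e^{\theta x}\,d\nu\ge\nu_0(\mathbb R)\ge c,$$
with $c$ independent of $a$ and $\rho$. Hence $\mathrm E_\theta X^2\le C_1$ for an absolute constant $C_1$. As $m(0)=0$, we obtain $|m|\le C_1a$ and $\sigma\le\sqrt{C_1}$. By convexity, $e^{\kappa(\theta)-\theta m(\theta)}\le e^{\kappa(0)}\le2$.

Let $\mathcal T\rho$ be the image under $m$ of the measure
$$\tfrac12\sigma(\theta)\,e^{\kappa(\theta)-\theta m(\theta)}\,d\theta\quad\text{on }(-a,a).$$
For small $a$, the above bounds show that $\mathcal T$ maps $\mathcal M$ into itself. For each $\theta$, the quantities $\kappa$, $m$ and $\sigma$ depend continuously on $\rho$, so $\mathcal T$ is continuous by dominated convergence. The Schauder–Tychonoff theorem gives a fixed point $\rho$.

For this $\rho$, each $P_\theta$ has a density that is continuous on the mean domain and satisfies $f_\theta(m(\theta))=\sigma/(2\ddot\kappa)$. Therefore
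$$\frac d{d\theta}P_\theta(X\le m(\theta))=-\frac\sigma2+\ddot\kappa f_\theta(m)=0.$$
At $\theta=0$ this probability is $\frac12$ by symmetry, so the family is balanced. It is not normal, because $\Theta$ is bounded. ∎

### 4.4 Estimation and testing

For a sample of size $n$ from a steep family, the maximum likelihood estimator of $\theta$ is $m^{-1}(\bar X_n)$. We interpret it as $\pm\infty$ at the endpoints of the support.

**Corollary 4.4.** *Suppose that, for a steep family and for one sample size $n$, the true value $\theta$ is a median of the maximum likelihood estimator for every $\theta\in\Theta$. Then the family is normal.*

*Proof.* Since $m$ is increasing, the steep family with CGF $n\kappa$ is balanced. By Theorem 4.2, $\kappa$ is quadratic. ∎

We next answer, for all steep families, the question of Bar-Lev and Hoessly (2026) about equal-tail and likelihood-ratio p-values. With $W_\theta(x)=\sup_t[(t-\theta)x-\kappa(t)+\kappa(\theta)]$, these are
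$$p_{\mathrm{ET}}(x,\theta)=\min\{1,\,2P_\theta(X\le x),\,2P_\theta(X\ge x)\},\qquad p_{\mathrm{LR}}(x,\theta)=P_\theta\bigl(W_\theta(X)\ge W_\theta(x)\bigr).$$

**Corollary 4.5.** *A steep family satisfies $p_{\mathrm{ET}}(x,\theta)=p_{\mathrm{LR}}(x,\theta)$ for all $\theta\in\Theta$ and $x\in m(\Theta)$ if and only if it is normal.*

*Proof.* At $x=m(\theta)$ we have $W_\theta(x)=0$, so $p_{\mathrm{LR}}=1$. The equation $p_{\mathrm{ET}}=1$ says that $x$ is a median, and Theorem 4.2 applies. Conversely, for a normal family both p-values equal $P_\theta(|X-m|\ge|x-m|)$. ∎

### 4.5 Normal and Poisson mixtures

The posterior mean and median are the Bayes estimators under squared and absolute error loss, respectively. We now consider when they agree.

**Example 4.6 (Normal mixtures).** Let $X$ have a non-degenerate prior distribution $\Pi$, and let $Z\mid X\sim N(X,1)$. The posterior distributions form the family generated by $e^{-x^2/2}\Pi(dx)$, with canonical parameter $z$ and $\Theta=\mathbb R$. By Theorem 4.2, this family is balanced exactly when $\Pi$ has a density with quadratic logarithm. Hence *the posterior mean is a posterior median for every observation if and only if the prior is normal*. No moment condition on $\Pi$ is needed.

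**Example 4.7 (Poisson mixtures).** Let $X\ge0$ have prior $\Pi$, and let $N\mid X\sim\mathrm{Po}(aX)$, where $a>0$ is the exposure. Given $N=k$, the posterior is the member $\theta=-a$ of the family generated by $x^k\Pi(dx)$. For $k=0$, the variance function of this family is the dispersion function of the Poisson mixture (Jørgensen and Kokonendji, 2016, Section 3.2).

Fix $k$, and suppose that the posterior is non-degenerate. The family is steep at $\theta_-=-\infty$. If it were balanced near that end, Theorem 4.1 would give $m\to-\infty$, which is impossible for $X\ge0$. Hence *there are arbitrarily large exposures at which the posterior mean is not a posterior median*.

## 5 Multivariate families

Let $\nu$ be a measure on $\mathbb R^k$, not concentrated on a hyperplane, and suppose that the interior $\Theta$ of the effective domain of its CGF is non-empty. The family is *steep* if the derivative of $\kappa$ along any segment from a point of $\Theta$ to a boundary point tends to infinity at the boundary. It turns out to be enough to impose the mean–median property on the coordinates.

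**Theorem 5.1.** *A steep natural exponential family on $\mathbb R^k$ is multivariate normal if and only if $\mathrm E_\theta X_i$ is a median of $X_i$ under $P_\theta$ for all $\theta\in\Theta$ and $i=1,\dots,k$.*

*Proof.* The condition is clearly necessary. Conversely, fix $\theta\in\Theta$ and a coordinate vector $e_i$. Under $P_\theta$, the variable $X_i$ has CGF $t\mapsto\kappa(\theta+te_i)-\kappa(\theta)$. By convexity, the interior of its domain is $\{t:\theta+te_i\in\Theta\}$. The univariate family it generates is therefore steep and balanced. By Theorem 4.2, this CGF is quadratic and finite on $\mathbb R$.

It follows that $\Theta=\mathbb R^k$ and that $\kappa$ is quadratic in each variable separately. By interpolation, $\kappa$ is a polynomial. The theorem of Marcinkiewicz (1939) states that a univariate CGF which is a polynomial has degree at most two. Applied under $P_0$, it shows that every linear combination of the coordinates is normal. ∎

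In particular, Example 4.6 extends to vector observations, with the posterior median taken coordinatewise.

## 6 Discussion

Theorem 4.2 and Proposition 4.3 together answer the mean–median problem: the property characterizes normality among steep families, but not among all families. The median condition enters the proof in three ways. It gives the density formula (2.3), it makes the rescaled family tight, and it supplies the bound $r_\pm\ge2/\pi$ required by the Rayleigh inequality.

A natural next question concerns steep families for which $P_\theta(X\le m(\theta))$ equals a constant other than $\frac12$. Gamma families, which are the Tweedie fixed points with $p=2$, have this property, and so do their affine images. We do not know whether there are others. Our argument does not cover this case, because it uses the quadratic form of $\log\varphi$ to express the cost of rescaling through the two moments $v$ and $\eta$.

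## Appendix A: Natural exponential families

We use the following standard facts; see Barndorff-Nielsen (1978, Ch. 7–9) for those about exponential families.

The function $\kappa$ is analytic and strictly convex on $\Theta$, and $P_\theta$ is continuous in total variation. If the family is steep at $\theta_+$, then $m(\theta)$ tends to the supremum of the support of $\nu$ as $\theta\uparrow\theta_+$. If that supremum is finite, then $\theta_+=\infty$, and an atom there has probability tending to one.

Markov's inequality applied to $e^{(t-\theta)X}$ gives the Chernoff bounds
$$P_\theta(X\ge m(t))\le e^{-D(t,\theta)}\ \ (t\ge\theta),\qquad P_\theta(X\le m(t))\le e^{-D(t,\theta)}\ \ (t\le\theta).\tag{A.1}$$
Pinsker's inequality states that $|P_t(B)-P_\theta(B)|\le\sqrt{D(t,\theta)/2}$ for every Borel set $B$.

## Appendix B: Proof of Theorem 3.2

The family generated by $R$ has canonical domain $\mathbb R$ and mean domain $(0,\infty)$. Let $w(x)$ be $\pi/2$ times its variance function, and let $t=\dot J(x)$ be the canonical parameter corresponding to the mean $x$. The derivative of $r^2e^{tr-\pi r^2/4}$ integrates to zero over $(0,\infty)$, which gives
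$$w(x)=2+tx-\frac\pi2x^2.\tag{B.1}$$
At $x=1$ we have $t=0$, so $w_1:=w(1)=2-\pi/2\in(0.429,0.430)$. Solving (B.1) for $t$ and integrating, we find
$$G(x)=\int_1^x\frac{w(u)-w_1}u\,du.\tag{B.2}$$
Differentiating (B.1) and using $dt/dx=\pi/(2w)$, we obtain
$$x\dot w=w-2+\frac\pi2x^2\,\frac{1-w}w.\tag{B.3}$$

We first show that $\dot w>0$. As $t\to-\infty$, the tilted law of $|t|R$ converges, together with its moments, to a gamma law. Hence $w(0+)=0$. If $w=1$ at some point, then (B.3) gives $\dot w<0$ there. So $w$ never reaches $1$, and $0<w<1$.

Suppose that $\dot w(x_0)\le0$. Since $w(0+)=0<w(x_0)$, the derivative is positive at some earlier point. At the first zero of $\dot w$ after that point we have $\ddot w\le0$. But differentiating (B.3) at a zero of $\dot w$ gives $\ddot w=\pi(1-w)/w>0$, a contradiction. Thus $\dot w>0$, and (B.2) yields the stated properties of $G$.

We next bound $w$ from below for $x\ge1$, by comparing it with
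$$\omega(x)=\frac{w_1x^2}{1-w_1+w_1x^2}.$$
This function satisfies $\omega(1)=w_1$, $\omega\ge w_1$ and $x\dot\omega=2\omega(1-\omega)$. At any $x\ge1$ where $w=\omega$, equation (B.3) gives
$$x(\dot w-\dot\omega)=\Bigl[\frac\pi2\,\frac{1-w_1}{w_1}-2\Bigr]-\omega(1-2\omega)>0.08-0.062>0.$$
Hence $w\ge\omega$ on $[1,\infty)$. Since $\pi/2-1=1-w_1$ and $0.24<w_1(1-w_1)\le\frac14$, we obtain
$$w(x)-w_1\ge\frac{w_1(1-w_1)(x-1)}{(x+1)^{-1}+w_1(x-1)}\ge0.32\,(x-1)\quad\text{for }1\le x\le\frac\pi2.\tag{B.4}$$

Put $z=(x+y)/2$. Since $\ell(x^2)+\ell(y^2)-(x-y)^2=2\ell(xy)$, inequality (3.3) is equivalent to
$$F(x,y):=\frac\pi2\ell(xy)-2\ell(z)+0.9\,[G(x)+G(y)]\ge0.$$
By symmetry we may assume $x\ge y\ge2/\pi$. There are four cases.

*Case 1: $z\le1$.* Here $xy\le z^2\le1$, so
$$\ell(xy)\ge\ell(z^2)=2\ell(z)+(z-1)^2.$$
Hence $F\ge0$.

*Case 2: $y\ge1$.* By the convexity of $\ell$,
$$\ell(xy)=\ell(x)+\ell(y)+(x-1)(y-1)\ge2\ell(z).$$
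Hence $F\ge0$.

*Case 3: $y<1<z$ and $xy\le1$.* Here $1<x\le\pi/2$ and $z-1\le(x-1)^2/(2x)$. By (B.2) and (B.4) we have $G(x)\ge0.16\,(x-1)^2/x$. Therefore
$$2\ell(z)\le(z-1)^2\le\frac{(x-1)^4}{4x^2}\le0.09\,\frac{(x-1)^2}x\le0.9\,G(x),$$
and again $F\ge0$.

*Case 4: $y<1$ and $xy>1$.* We have
$$x\frac{\partial F}{\partial x}=\Bigl(\frac\pi2y-1\Bigr)x-\frac\pi2+\frac{2x}{x+y}+0.9\,[w(x)-w_1].$$
The right-hand side increases with $x$, because $y\ge2/\pi$. At $x=1/y$, which lies in $(1,\pi/2]$, it equals
$$0.9\,[w(x)-w_1]-\frac{x(x-1)^2}{x^2+1}\ge(x-1)\Bigl(0.288-\frac{x-1}2\Bigr)\ge0,$$
by (B.4) and $(\pi/2-1)/2<0.286$. Thus $F(x,y)\ge F(1/y,y)$ for $x\ge1/y$, and $F(1/y,y)\ge0$ by Case 3. ∎
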